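\documentclass[11pt]{amsart}

\usepackage[body={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\xop}{\mathbf{x}}
\newcommand{\yop}{\mathbf{y}}
\newcommand{\tp}{\mathbf{t}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\mrg}{\mathsf{m}}
\newcommand{\spl}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Complete Bethe Ansatz for a two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-oscillator model on a lattice formed by two closed lines on a torus, with $NM-1$ vertices, describes a two-dimensional Bose gas. In [nlin/0511043] Sergeev conjectured $2p$ Bethe Ansatz equations for its $p$-boson states. We prove the conjecture for all $p$, all $N,M\geq2$ and all $0<q<1$. We also show that these equations are not sufficient. They have exactly $(NM-1)(NM)^{p-1}$ solutions, all with real momenta, and on a large lattice only about one solution in $p!$ belongs to an eigenstate. We replace them by $p$ equations whose solutions are in one-to-one correspondence with the eigenstates. The layer-to-layer transfer matrix has simple spectrum. The wave functions and the eigenvalues of all integrals of motion are given in closed form.
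\end{abstract}

\maketitle

\section{Introduction}

An integrable quantum lattice is the $2+1$ dimensional counterpart of a quantum chain. Its observables sit at the vertices of a two-dimensional lattice, and its integrals of motion are the coefficients of a layer-to-layer transfer matrix. One class of such models is the $q$-oscillator lattices of Bazhanov and Sergeev \cite{BS}. The transfer matrices are known to commute for a wide family of lattices on the torus \cite{IKTY}. Less is known about their spectrum. A square lattice is a chain of its rows, and the nested Bethe Ansatz applies to it \cite{Scurve}. Spectral equations for the evolution operator of the Kagom\'e lattice appeared recently in \cite{S25,S26}.

This paper concerns the lattice of \cite{S}. It is formed by only two lines and is invariant under translations along both, so that its bosons have two-component momenta. Sergeev found that the wave functions are sums of plane waves, and he wrote down $2p$ equations for the momenta of $p$ bosons. He obtained them for $p\leq4$ and conjectured them for larger $p$. The reality of the momenta was stated without proof, and completeness was supported by numerical estimates for $p=2$. We know of no later proof of these statements.

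Here we prove the conjecture and determine the whole spectrum. The second task needs more than the conjectured equations, because for every $p\geq2$ at least half of their solutions are spurious. We count the solutions, separate the physical ones from the rest, and give a system of $p$ equations which is both necessary and sufficient. We also compute all $NM-2$ non-trivial integrals of motion; two of them were considered in \cite{S}.

Several of our tools come from one-dimensional models. Completeness for the $q$-boson chain is due to van Diejen \cite{vD} and Korff \cite{K}, and Korff described its state space as a quotient of a ring of symmetric functions. Our construction of wave functions follows the use of the double affine Hecke algebra at critical level by van Diejen and Emsiz \cite{vDE}, in a basis taken from \cite{KMS}. For the continuous gas, real momenta were derived from unitarity in \cite{EOS}. The matrix in our equations is the Lax matrix of the Ruijsenaars--Schneider system \cite{RS}, whose relation to Hecke algebras is explained in \cite{O,C}. The two-dimensional problem requires two further ingredients. One is a pair of Baxter operators, one for each direction of the lattice. The other is an inequality between the two sets of momenta, which does the work that the convex Yang--Yang function does for a chain.

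\section{The lattice}

Fix integers $N,M\geq2$ and a number $0<q<1$, and put $\Delta=NM-1$. The lattice consists of two lines $\alpha\sim NA-B$ and $\beta\sim MB-A$, where $A,B$ are the basic cycles of the torus. Its vertices are labelled by $j\in\mathbb{Z}_\Delta$. The edges of $\alpha$ join $j$ to $j+1$, and the edges of $\beta$ join $j$ to $j+M$. Each vertex carries a $q$-oscillator in the Fock representation,
\[
\yop|h\rangle=|h+1\rangle,\qquad \xop|h\rangle=(1-q^{2h})|h-1\rangle,\qquad
\langle h|h'\rangle=\delta_{h,h'}\prod_{i=1}^h(1-q^{2i}).
\]
Let $\F_p$ be the space of $p$ bosons. We label its basis either by occupation numbers, as $|\hv\rangle$ with $|\hv|=\sum_jh_j=p$, or by coordinates, as $|j_1,\dots,j_p\rangle=\yop_{j_1}\cdots\yop_{j_p}|0\rangle$. The state with all bosons at the origin is denoted by $|0^p\rangle$.

We write the path rules of \cite{S} in terms of edge variables. Let $a_j,b_j\in\{0,1\}$ be the occupations of the edges $(j,j+1)$ and $(j,j+M)$. A path is a pair $(\av,\bv)$ with
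\begin{equation}\label{ice}
a_j-a_{j-1}=b_j-b_{j-M}\qquad\text{for all }j .
\end{equation}
Its weight is $\prod_jf_j$, where $\nu^2=-q^{-1}$ and
\begin{equation}\label{weights}
\begin{array}{c|cccccc}
a_{j-1}a_j,\ b_{j-M}b_j & 00,00 & 11,00 & 00,11 & 11,11 & 01,01 & 10,10\\ \hline
f_j & 1 & q^{h_j} & q^{h_j} & \nu^2 & \nu\xop_j & \nu\yop_j
\end{array}
\end{equation}
A path has class $nA+mB$ if $|\av|=Mn+m$ and $|\bv|=n+Nm$. The sum of the weights of such paths is $\tp_{n,m}$, and the transfer matrix is $\mathbf{T}(u,v)=\sum u^nv^m\tp_{n,m}$. The four paths with constant $\av$ and $\bv$ give scalars on $\F_p$. Equation (\ref{ice}) implies $|\av|\equiv M|\bv|\pmod\Delta$, so the other integrals are
\[
\tp_\ell=\tp_{n,m},\qquad \ell=Mn+m,\quad 0<\ell<\Delta,\quad 0\leq m<M ,
\]
and $\tp_\ell$ is the sum over all paths with $|\av|=\ell$.

Next we introduce two families of operators on $\F_p$, each moving $k$ bosons by one step. For $0\leq k\leq p$ let
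\begin{equation}\label{Q}
\begin{aligned}
\Q^\alpha_k|\hv\rangle&=\sum_{\rv+\sv=\hv,\ |\rv|=k}\ \prod_j\binom{h_j}{r_j}_{q^2}
q^{r_j(s_{j+M}+s_{j+2M}+\dots+s_{j+(N-1)M})}\,|U_1\rv+\sv\rangle,\\
\Q^\beta_k|\hv\rangle&=\sum_{\rv+\sv=\hv,\ |\rv|=k}\ \prod_j\binom{h_j}{r_j}_{q^2}
q^{r_j(s_{j+1}+s_{j+2}+\dots+s_{j+M-1})}\,|U_M\rv+\sv\rangle .
\end{aligned}
\end{equation}
Here $\binom hr_{q^2}$ is the Gaussian binomial coefficient, and $U_d$ is the translation $j\mapsto j+d$. The operators $\Q^\alpha_1$ and $\Q^\beta_1$ are the $\boldsymbol\tau_\alpha$ and $\boldsymbol\tau_\beta$ of \cite{S}, while $\Q^\alpha_p=U_1$ and $\Q^\beta_p=U_M$. The relabelling $j\mapsto Nj$ exchanges $\alpha\leftrightarrow\beta$ and $N\leftrightarrow M$ in all these definitions. We refer to this as duality.

\section{Eigenstates}

\subsection{The conjectured equations}

Let $\omega=\{\omega_1,\dots,\omega_p\}$ be an unordered tuple of non-zero complex numbers. Its elementary symmetric functions $e_k(\omega)$ serve as coordinates. Following \cite{S}, put
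\begin{equation}\label{P}
G_{ab}=\frac{q^{-1}\omega_b-q\omega_a}{\omega_b-\omega_a},\qquad
P_k(\omega)=\sum_{|I|=k}\ \prod_{a\in I}\Big(\omega_a^M\prod_{b\notin I}G_{ba}\Big),
\end{equation}
where $I\subset\{1,\dots,p\}$. Up to the factor $q^{-k(p-k)}$, this is the Hall--Littlewood polynomial of shape $(M^k)$ with parameter $q^2$ \cite[Ch.~III]{Mac}. Let $F_M(\omega)$ be the tuple $\Omega$ with $e_k(\Omega)=P_k(\omega)$ for all $k$. Sergeev's equations are
\begin{equation}\label{bae}
\Omega=F_M(\omega),\qquad \omega=F_N(\Omega).
\end{equation}
Our $\omega_a$ and $\Omega_a$ are the inverses of his. This does not change (\ref{bae}), since $P_k(\omega^{-1})=P_{p-k}(\omega)/P_p(\omega)$.

\subsection{Two bosons state}

The smallest example already has spurious solutions. Take $N=M=p=2$ and $\omega_1\omega_2=1$, and put $z=\omega_1+\omega_2$, $Z=\Omega_1+\Omega_2$. Equations (\ref{bae}) read $qZ=z^2-1-q^2$ and $qz=Z^2-1-q^2$, whence
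\[
(z^2-qz-1-q^2)(z^2+qz-1)=0 .
\]
There are only two translation invariant states, $\psi_0=\sum_j|j,j\rangle$ and $\psi_1=\sum_j|j+1,j\rangle$. We have $\Q_1^\alpha\psi_0=(1+q^2)\psi_1$ and $\Q^\alpha_1\psi_1=\psi_0+q\psi_1$. Thus the first factor gives the spectrum, and the roots of the second factor correspond to no state.

\subsection{$p$-bosons state}

Let $\one$ be the column of $p$ ones. Define a row $g$ and three $p\times p$ matrices by
\begin{equation}\label{lax}
g_b=\prod_{c\neq b}G_{cb},\qquad \X=\operatorname{diag}(\omega_a),\qquad
\K_{ab}=\frac{(1-q^2)\,\omega_b\,g_b}{\omega_b-q^2\omega_a},\qquad \Y=\X^M\K .
\end{equation}
The Bethe Ansatz equations which replace (\ref{bae}) are
\begin{equation}\label{exact}
\boxed{\;g\,\Y^N=q^{p-1}\,g\,\X\;}
\end{equation}
To allow for coinciding $\omega_a$, we read them as $g(\Y^N-q^{p-1}\X)\X^m\one=0$ for $0\leq m<p$. We shall see that these are polynomial equations for the $e_k(\omega)$.

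\begin{theorem}
Let $N,M\geq2$, $p\geq1$ and $0<q<1$.

\textup{(i)} The space $\F_p$ has an orthogonal basis of common eigenvectors of $\mathbf{T}(u,v)$, $\Q^\alpha_k$ and $\Q^\beta_k$. Write the eigenvalues of $\Q_k^\alpha$ and $\Q_k^\beta$ as $e_k(\omega)$ and $e_k(\Omega)$. Then $\omega$ and $\Omega$ satisfy \eqref{bae}. An eigenvector $|\omega\rangle$ is determined up to a factor by $\omega$, and also by its eigenvalue of $\mathbf{T}(u,v)$.

\textup{(ii)} System \eqref{bae} has exactly $\Delta(NM)^{p-1}$ solutions, all simple. In each of them the $\omega_a$ are distinct and lie on the unit circle, and so do the $\Omega_a$. The solutions form disjoint branches, continuous in $q\in(0,1]$.

\textup{(iii)} The following conditions on a tuple $\omega$ are equivalent:
\begin{itemize}
\item[(a)] $\omega$ belongs to an eigenvector;
\item[(b)] $\omega$ satisfies \eqref{exact};
\item[(c)] $\omega$ solves \eqref{bae}, and its branch ends at $q=1$ in a tuple with all $\omega_a^\Delta=1$.
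\end{itemize}
In particular, \eqref{exact} has exactly $\binom{\Delta+p-1}{p}$ solutions, one for each eigenstate.

\textup{(iv)} For $0<Mn+m<\Delta$ and $0\leq m<M$, the eigenvalue of $\tp_{n,m}$ on $|\omega\rangle$ is
\begin{equation}\label{eig}
t_{n,m}=(-q^{-1})^{nm+n+m}\,(1-q^2)\,q^{p-1}\;g\,\Y^n\X^m\one .
\end{equation}
For $\Delta>j_1\geq\dots\geq j_p\geq0$ write $j_a=Mn_a+m_a$ with $0\leq m_a<M$. The wave function $\langle\omega|j_1,\dots,j_p\rangle$, normalized by $\langle\omega|0^p\rangle=1$, is the polynomial $\Psi_j(\omega)$ of \eqref{Psi} below. It has the form
\begin{equation}\label{waves}
\Psi_j(\omega)=\sum_{\sigma,\sigma'\in S_p}A^{w}_{\sigma',\sigma}\prod_{a=1}^p\Omega_{\sigma'_a}^{n_a}\,\omega_{\sigma_a}^{m_a},
\end{equation}
where the amplitudes depend on $j$ only through the shortest permutation $w$ that orders $m_1,\dots,m_p$.
\end{theorem}

The proportion of physical solutions of (\ref{bae}) is therefore $\prod_{r=2}^p(NM+r-2)/(rNM)$. It is at most $2^{1-p}$, and it tends to $1/p!$ as $NM\to\infty$. Condition (c) supplies quantum numbers: the states are labelled by unordered $p$-tuples of elements of $\mathbb{Z}_\Delta$. Formula (\ref{waves}) holds for coinciding coordinates as well.

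\section{Derivation}

\subsection{Commutativity}\label{s-comm}

Cut all edges of $\beta$ and regard $\alpha$ as a periodic row. Let
\[
\LL_{\bv,\bv'}(\xi)=\sum_{\av}\xi^{|\av|}\prod_jf_j ,
\]
where $f_j$ is given by (\ref{weights}) with $b_j,b'_j$ in place of $b_{j-M},b_j$. This vanishes unless $|\bv|=|\bv'|$, and we restrict it to $|\bv|=|\bv'|=b$ with $b=n+Nm$. Writing $U=U_M$ and $\ell=Mn+m$, we have
\begin{equation}\label{row}
U\LL_{\bv,\bv'}U^{-1}=\LL_{U\bv,U\bv'},\qquad \sum_{\bv}\LL_{U\bv,\bv}(\xi)=\xi^\ell\,\tp_\ell .
\end{equation}
Let $r+s=p$. Put $\phi(\rv,\sv)=\sum_{i,j}r_js_i\{(i-j)/\Delta\}$, where the braces denote the fractional part. Define maps $\mrg:\F_r\otimes\F_s\to\F_p$ and $\spl:\F_p\to\F_r\otimes\F_s$ by
\[
\mrg\,|\rv\rangle|\sv\rangle=q^{\phi(\rv,\sv)}|\rv+\sv\rangle,\qquad
\spl\,|\hv\rangle=\sum_{\rv+\sv=\hv,\ |\rv|=r}q^{\phi(\sv,\rv)}\prod_j\binom{h_j}{r_j}_{q^2}|\rv\rangle|\sv\rangle .
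\]

\begin{lemma}\label{fusion}
Let $\LL^1=\LL(\xi q^{s/\Delta})$ act on $\F_r$, let $\LL^2=\LL(\xi q^{-r/\Delta})$ act on $\F_s$, and multiply them as matrices in the indices $\bv$. Then
\[
\mrg\,\LL^1\LL^2=\kappa\,\LL(\xi)\,\mrg,\qquad \LL^2\LL^1\,\spl=\kappa\,\spl\,\LL(\xi),\qquad
\kappa=1+\xi^\Delta q^{s-r}(-q)^{-b}.
\]
\end{lemma}

\begin{proof}
A closed row contains as many $\xop$ as $\yop$, so we may replace $\nu\xop,\nu\yop$ by $\xop,-q^{-1}\yop$. Let $E_0,E_1,E_+,E_-$ be the matrix units $E_{00},E_{11},E_{01},E_{10}$ in the indices $b_j,b_j'$. A vertex with $h$ bosons contributes the following matrix in the indices $a_{j-1},a_j$:
\[
\mathcal{L}(h)=\begin{pmatrix}E_0+q^hE_1&(1-q^{2h})E_+\\-q^{-1}E_-&q^hE_0-q^{-1}E_1\end{pmatrix}.
\]
Its final occupation number is $h+b_j-b_j'$.

Consider a term of $\LL^1\LL^2|\rv\rangle|\sv\rangle$ with edge variables $\av^1,\av^2$. The final occupation numbers are $r_j'=r_j+a^1_{j-1}-a^1_j$ and $s_j'=s_j+a^2_{j-1}-a^2_j$. We have $\{d/\Delta\}-\{(d-1)/\Delta\}=1/\Delta-\delta_{d,0}$ on $\mathbb{Z}_\Delta$, so summation by parts gives
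\[
\phi(\rv',\sv')-\phi(\rv,\sv)=\sum_j\big(s_ja_j^1-r_j'a^2_{j-1}\big)+\frac{r|\av^2|-s|\av^1|}{\Delta}.
\]
The last term cancels the shifts of $\xi$ in $\LL^1$ and $\LL^2$. We absorb the $j$-th term of the sum into the product of $\mathcal{L}(r_j)$ and $\mathcal{L}(s_j)$ at vertex $j$. Put $R=q^{r_j}$, $S=q^{s_j}$ and $\rho=S/R$. In the basis $(a^1a^2)=00,10,01,11$ the resulting matrix is
\[
\begin{pmatrix}
E_0+RSE_1&S^2(1-R^2)E_+&(1-S^2)E_+&0\\
-q^{-1}E_-&RSE_0-q^{-1}S^2E_1&-q^{-1}(1-S^2)E_1&RS(1-S^2)E_+\\
-q^{-1}E_-&-\rho(1-R^2)E_0&\rho E_0-q^{-1}E_1&-\rho(1-R^2)E_+\\
0&q^{-2}\rho E_-&-q^{-2}\rho E_-&\rho(RSE_0+q^{-2}E_1)
\end{pmatrix}.
\]
The basis vectors $v_{00}$ and $v_{10}+v_{01}$ span an invariant subspace, on which this matrix acts as $\mathcal{L}(r_j+s_j)$. On the quotient, in the basis $v_{10},v_{11}$, it acts as $\rho\,(E_0-q^{-1}E_1)\mathcal{L}(r_j+s_j)$. Take the trace of the product over $j$. The subspace contributes $\LL(\xi)\mrg$. The quotient has one more occupied line on every edge, and it contributes $\xi^\Delta q^{s-r}(-q)^{-b}\,\LL(\xi)\mrg$. This proves the first identity.

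Now transpose with respect to the scalar product and reflect $j\mapsto-j$. This operation exchanges $\xop_j$ and $\yop_{-j}$. It takes $\mrg$ to $\spl$, and $\LL_{\bv,\bv'}$ to $\LL_{\bar\bv',\bar\bv}$, where the bar denotes reflection. It therefore turns the first identity into the second.
\end{proof}

The sum $\{(j-i)/\Delta\}+\{(i-j-M)/\Delta\}$ equals $2-M/\Delta$ for $i=j+1,\dots,j+M-1$, and $1-M/\Delta$ for all other $i$. Hence
\begin{equation}\label{split}
\mrg\,(U\otimes1)\,\spl=q^{rs(1-M/\Delta)}\,\Q^\beta_r .
\end{equation}
By the first relation of (\ref{row}),
\[
(U\otimes1)\sum_{\bv}(\LL^2\LL^1)_{U\bv,\bv}=\sum_{\bv}(\LL^1\LL^2)_{U\bv,\bv}\,(U\otimes1),
\]
as in Yang's argument \cite{Yang}. Multiply by $\mrg$ on the left and by $\spl$ on the right, and apply Lemma~\ref{fusion}. We find that $\Q^\beta_r$ commutes with $\tp_\ell$. By duality, so does $\Q^\alpha_r$.

The remaining commutation relations follow from the point $q=1$. The matrix elements of $\Q_k^\alpha$, $\Q_k^\beta$ and $\tp_\ell/(1-q^2)$ are Laurent polynomials in $q$. At $q=1$ only paths with a single $\xop$ contribute to the last operator, which becomes $\pm\sum_j\yop_{j+\ell}\,\partial/\partial\yop_j$. Consider the states
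\[
\prod_{a=1}^p\Big(\sum_j\omega_a^{-j}\yop_j\Big)|0\rangle,\qquad \omega_a^\Delta=1,
\]
which form a basis of $\F_p$. At $q=1$ the eigenvalues of $\tp_\ell/(1-q^2)$ and $\Q^\alpha_k$ on them are $\pm\sum_a\omega_a^\ell$ and $e_k(\omega)$. Either family separates these states. So for $q$ near $1$, some linear combination of the $\tp_\ell$ has simple spectrum, and so has some linear combination of the $\Q_k^\alpha$. All the $\Q$ commute with the first combination, and all the $\tp_\ell$ commute with the second. Hence $\tp_\ell$, $\Q^\alpha_k$ and $\Q^\beta_k$ form one commutative set for $q$ near $1$, and therefore for all $q$.

Finally, the adjoint of $\spl$ is the map $\mrg$ with its two arguments exchanged, and $\mrg$ commutes with translations. So (\ref{split}) gives $(\Q_k^\beta)^\dagger=(\Q_p^\beta)^{-1}\Q^\beta_{p-k}$, and the same holds for $\alpha$. Thus the $\Q$ are commuting normal operators.

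\subsection{Polynomials}

The affine Hecke algebra $H$ is generated by $T_1,\dots,T_{p-1}$ and $\pi^{\pm1}$. The $T_i$ satisfy the braid relations and $(T_i-q)(T_i+q^{-1})=0$. Moreover, $\pi T_i=T_{i+1}\pi$ for $i\leq p-2$, and $\pi^p$ is central. We use the following standard facts \cite{L,Mac2}. The elements
\[
Y_1=\pi T_{p-1}^{-1}\cdots T_1^{-1},\qquad Y_{i+1}=T_iY_iT_i
\]
commute with one another. The generator $T_i$ commutes with $Y_iY_{i+1}$ and with $Y_b$ for $b\neq i,i+1$. Symmetric polynomials in the $Y_i$ are central. The elements $T_wY^n$, with $w\in S_p$ and $n\in\mathbb{Z}^p$, form a basis of $H$.

Let $\mathcal{P}$ be the ring of Laurent polynomials in $X_1,\dots,X_p$. The algebra $H$ acts on $\mathcal{P}$ by the Demazure--Lusztig operators and a twisted cyclic shift,
\begin{equation}\label{rep}
T_i=q+G_{i,i+1}(X)\,(s_i-1),\qquad (\pi f)(X)=X_1^Mf(X_2,\dots,X_p,X_1).
\end{equation}
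Here $s_i$ exchanges $X_i$ and $X_{i+1}$. This action commutes with multiplication by symmetric polynomials. Note that $T_if=qf$ if and only if $s_if=f$, and that in this case $T_i(X_if)=q^{-1}X_{i+1}f$.

Put $[k]=(q^{-k}-q^k)/(q^{-1}-q)$ and $[p]!=[1]\cdots[p]$. Define
\[
\Sym f=\frac1{[p]!}\sum_{w\in S_p}w\Big(f\prod_{a<b}G_{ba}(X)\Big).
\]
Then $\Sym1=1$ by \cite[III.1.4]{Mac}. Also $\Sym T_if=q\Sym f$, because $(T_i-q)f\cdot\prod_{a<b}G_{ba}$ is odd under $s_i$. Summing first over the stabilizer of $f$, we obtain
\begin{equation}\label{sym}
\binom pk_{q^2}\Sym\,(X_1\cdots X_k)^M=q^{k(p-k)}P_k(X),\qquad
[p]\Sym f(X_1)=\sum_ag_a(X)f(X_a).
\end{equation}

For $j\in\mathbb{Z}^p$ write $j=Mn+m$ with $0\leq m_a<M$. Let $m^+$ be the decreasing rearrangement of $m$, and let $w$ be the shortest permutation with $wm^+=m$. Put
\begin{equation}\label{Psi}
u_j=Y_1^{n_1}\cdots Y_p^{n_p}\,T_w\,X^{m^+},\qquad \Psi_j=\Sym u_j .
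\end{equation}
These polynomials obey the exchange rule
\begin{equation}\label{exch}
T_iu_j=q^{\delta_{d,0}-\delta_{d,M}}\,u_{s_ij}\qquad\text{if}\quad 0\leq d=j_i-j_{i+1}\leq M .
\end{equation}
Indeed, for $n=0$ this follows from the choice of $w$. If $n_i=n_{i+1}$, then $T_i$ commutes with $Y^n$. Otherwise $n_i=n_{i+1}+1$ and $m_i\leq m_{i+1}$, and we use $T_iY_i=Y_{i+1}T_i^{-1}$.

Next suppose that $M\geq j_1\geq\dots\geq j_p\geq0$, with $\lambda$ entries equal to $M$ and $\mu$ entries equal to $0$. Then
\begin{equation}\label{alcove}
X^j=q^{\lambda\mu}\,u_j .
\end{equation}
For $\lambda=0$ this is the definition. For $\lambda>0$ put $j'=(j_2,\dots,j_p,0)$. By induction on $\lambda$,
\[
X^j=\pi X^{j'}=q^{(\lambda-1)(\mu+1)}\,Y_1T_1\cdots T_{p-1}\,u_{j'} .
\]
By (\ref{exch}), the $T_i$ carry the last zero of $j'$ to the front with the factor $q^{\mu-\lambda+1}$. This gives (\ref{alcove}).

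Let $\epsilon_I$ be the indicator vector of a set $I$, and let $\varpi_k=\epsilon_{\{1,\dots,k\}}$. Equations (\ref{sym}) and (\ref{alcove}) give
\begin{equation}\label{PsiP}
\binom pk_{q^2}\Psi_{M\varpi_k}=P_k .
\end{equation}

\begin{lemma}\label{centre}
The central element $e_k(Y)$ acts on $\mathcal{P}$ as multiplication by $P_k(X)$.
\end{lemma}

\begin{proof}
The polynomial $e_k(Y)1$ is symmetric, because $e_k(Y)$ commutes with the $T_i$. So it equals $\Sym e_k(Y)1=\sum_{|I|=k}\Psi_{M\epsilon_I}$. By (\ref{exch}), each inversion in $M\epsilon_I$ contributes a factor $q^2$. The sum is thus $\binom pk_{q^2}\Psi_{M\varpi_k}=P_k$. It follows that $e_k(Y)-P_k$ annihilates every $Y^n1$.

At $q=1$ we have $Y_a=X_a^M$. There the $p!$ polynomials $Y^n1$ with $0\leq n_a\leq p-a$ form a basis of the rational functions over the symmetric ones, since their determinant $\det(wX^{Mn})_{w,n}$ is a power of the Vandermonde determinant of the $X_a^M$, up to a non-zero constant. They remain a basis for $q$ near $1$. Hence $e_k(Y)=P_k$ for such $q$, and so for all $q$.
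\end{proof}

\begin{lemma}\label{pieri}
For all $j\in\mathbb{Z}^p$,
\[
e_k(X)\,u_j=\sum_{|I|=k}q^{c(j,I)}\,u_{j+\epsilon_I}.
\]
Here $c(j,I)$ is the number of pairs $a\in I$, $b\notin I$ such that either $b<a$ and $j_b\equiv j_a$, or $b>a$ and $j_b\equiv j_a+1$, modulo $M$.
\end{lemma}

\begin{proof}
Since $e_k(X)$ commutes with $H$, we may assume that $j=m$.

First let $m$ be decreasing, so that $e_k(X)u_m=\sum_IX^{m+\epsilon_I}$. Let $\inv(m,I)$ count the pairs $b<a$ with $a\in I$, $b\notin I$ and $m_a=m_b$. The vector $m+\epsilon_I$ arises from its decreasing rearrangement by $\inv(m,I)$ exchanges of neighbours that differ by $1$. Each exchange acts on the monomial as $qT_i$, and on $u$ as $T_i$. By (\ref{alcove}),
\[
X^{m+\epsilon_I}=q^{\inv(m,I)+\lambda\mu}\,u_{m+\epsilon_I},
\]
where $\lambda\mu$ counts the pairs $a\in I$, $b\notin I$ with $m_a=M-1$ and $m_b=0$. The exponent is $c(m,I)$.

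Now suppose that the formula holds for $m$, and that $d=m_i-m_{i+1}>0$. Apply $T_i$ and use (\ref{exch}). The term $I$ becomes the term $s_iI$ for $s_im$, and it acquires an extra factor in only two cases. The factor is $q^{-1}$ if $i\in I$, $i+1\notin I$ and $d=M-1$. It is $q$ if $i\notin I$, $i+1\in I$ and $d=1$. In all cases the extra exponent is $c(s_im,s_iI)-c(m,I)$. So the formula holds for $s_im$, and by induction for all $m$.
\end{proof}

\subsection{Wave functions and equations (\ref{bae})}

For a symmetric polynomial $f$, let $f(\Q^\alpha)$ be the result of substituting $\Q^\alpha_k$ for $e_k$. We claim that
\begin{equation}\label{cyclic}
|j_1,\dots,j_p\rangle=\Psi_j(\Q^\alpha)\,|0^p\rangle\qquad\text{for}\quad\Delta>j_1\geq\dots\geq j_p\geq0 .
\end{equation}
Let $j$ be decreasing with $0\leq j_a\leq\Delta-2$. Apply $\Sym$ to Lemma~\ref{pieri} and reorder the indices by (\ref{exch}). This gives
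\begin{equation}\label{rec}
e_k\Psi_j=\sum_{|I|=k}q^{c(j,I)+\inv(j,I)}\,\Psi_{(j+\epsilon_I)^+}.
\end{equation}
In the exponent, the pairs with $j_a=j_b$ contribute $2\inv(j,I)$. After summation they produce the Gaussian coefficients of (\ref{Q}). The other contributing pairs have $j_b-j_a=rM$ or $j_b-j_a=1-rM$ with $r\geq1$. Since $|j_b-j_a|\leq\Delta-2$ and $1-rM\equiv(N-r)M\pmod\Delta$, these are exactly the pairs with
\[
j_b-j_a\equiv M,\,2M,\,\dots,\,(N-1)M\pmod\Delta .
\]
Hence $\Q^\alpha_k|j\rangle$ is given by the right-hand side of (\ref{rec}), with states in place of polynomials.

Now let $j\neq0$ be as in (\ref{cyclic}), with $k$ non-zero entries. The common recursion at $j-\varpi_k$ contains $j$ with a positive coefficient, and its other terms are lower than $j$ in the dominance order. Induction on $\sum_aj_a$ and on dominance proves (\ref{cyclic}).

Thus $|0^p\rangle$ is a cyclic vector for the commuting normal operators $\Q_k^\alpha$. Their joint spectrum is therefore simple. Their eigenvectors $|\omega\rangle$ are orthogonal, and they diagonalize $\mathbf{T}(u,v)$ and $\Q^\beta_k$. We may normalize them so that $\langle\omega|j\rangle=\Psi_j(\omega)$.

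By (\ref{Q}), (\ref{cyclic}) and (\ref{PsiP}),
\[
\Q^\beta_k|0^p\rangle=\binom pk_{q^2}|M\varpi_k\rangle=P_k(\Q^\alpha)|0^p\rangle .
\]
Two operators that commute with all the $\Q^\alpha_k$ and agree on $|0^p\rangle$ are equal. So $\Q^\beta_k=P_k(\Q^\alpha)$, which is the first equation of (\ref{bae}). The second follows by duality.

\subsection{The transfer matrix}

The elements of $\mathcal{P}$ that are symmetric in $X_2,\dots,X_p$ form a free module over the symmetric ones, with basis $1,X_1,\dots,X_1^{p-1}$. This module is preserved by $X_1$ and $Y_1$. We show that
\begin{equation}\label{Y1}
Y_1f(X_1)=X_1^M\sum_b\K_{1b}(X)\,f(X_b).
\end{equation}
Expand $Y_1$ using $T_i^{-1}=G_{i,i+1}s_i+(q^{-1}-G_{i,i+1})$. The only term with $f(X_1)$ takes $s_i$ from every factor, and its coefficient is $X_1^Mg_1=X_1^M\K_{11}$. The only term with $f(X_p)$ takes $s_i$ from every factor except $T_{p-1}^{-1}$. Its coefficient is
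\[
X_1^M\,(q^{-1}-G_{p1})\prod_{1<b<p}G_{bp}=X_1^M\K_{1p}.
\]
The other coefficients follow by symmetry in $X_2,\dots,X_p$.

Specialize the symmetric polynomials at $\omega$, and represent $f$ by the column of its values $f(\omega_a)$. Then $X_1$, $Y_1$ and $[p]\Sym$ become $\X$, $\Y$ and $g$. In the basis $X_1^m$ their entries are polynomials in the $e_k(\omega)$ and $q^{\pm1}$. This defines them for coinciding $\omega_a$ as well, and it shows that (\ref{exact}) is a polynomial system.

Consider the action of $\tp_\ell$ on $|0^p\rangle$, where $\ell=Mn+m$. Only one path contributes. It has $\xop$ at the origin and $\yop$ at $\ell$, joined by a segment of $\alpha$ and a segment of $\beta$. The vertex $Mn'+m'$ lies at distance $Mn'+m'$ from the origin along $\alpha$, and at distance $n'+Nm'$ along $\beta$. It belongs to both segments exactly when $n'\leq n$ and $m'\leq m$. So the segments cross at $(n+1)(m+1)-2$ inner vertices, and
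\[
\tp_\ell|0^p\rangle=(-q^{-1})^{nm+n+m}(1-q^{2p})\,|\ell,0,\dots,0\rangle .
\]
Pair this with $\langle\omega|$. Since $\Psi_{(\ell,0,\dots,0)}=\Sym Y_1^nX_1^m=g\Y^n\X^m\one/[p]$, we obtain (\ref{eig}).

The vector $|0^p\rangle$ is also cyclic for the $\tp_\ell$. Take a basis state with $r\geq1$ bosons away from the origin, and let $\ell$ be its smallest non-zero coordinate. Move one boson from $\ell$ to the origin, and apply $\tp_\ell$ to the result. Paths without $\xop_0$ give states with fewer than $r$ bosons away from the origin. A path with $\xop_0$ gives $r$ such bosons, and one of them is created at the end of the $\alpha$-segment that starts at $0$. If this segment has length $\ell$, the path is unique, and it restores the given state with a non-zero coefficient. Otherwise the new state has a non-zero coordinate smaller than $\ell$. Induction on $(r,\ell)$ proves cyclicity. So the $\tp_\ell$ alone have simple joint spectrum, and part (i) is proved.

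\subsection{Reality of the momenta}

Let $\mathcal{P}_\omega$ be the quotient of $\mathcal{P}$ by the relations $e_k(X)=e_k(\omega)$. It is an $H$-module of dimension $p!$. By Lemma~\ref{centre}, $e_k(Y)$ acts on it as $e_k(\Omega)$, where $\Omega=F_M(\omega)$.

We compare $\mathcal{P}_\omega$ with the following module $V(\Omega)$, defined for an ordered tuple $\Omega$. It has an orthonormal basis $v_\sigma$, labelled by the permutations $\sigma=(\sigma_1,\dots,\sigma_p)$, and
\[
T_i^{-1}v_\sigma=\begin{cases}v_{s_i\sigma},&\sigma_i<\sigma_{i+1},\\
v_{s_i\sigma}+(q^{-1}-q)v_\sigma,&\sigma_i>\sigma_{i+1},\end{cases}
\qquad
\pi v_\sigma=\Omega_{\sigma_p}v_{(\sigma_p,\sigma_1,\dots,\sigma_{p-1})}.
\]
Here $s_i$ exchanges the entries in positions $i$ and $i+1$. The $T_i$ act by the regular representation, and the relations for $\pi$ are immediate. The vector $v_{\mathrm{id}}$ generates the module. It satisfies $Y_iv_{\mathrm{id}}=\Omega_iv_{\mathrm{id}}$, because $Y_i=T_{i-1}\cdots T_1\pi T_{p-1}^{-1}\cdots T_i^{-1}$. So $V(\Omega)$ is the principal series module, induced from this character of the $Y_i$. On it
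\begin{equation}\label{norms}
T_i^\dagger=T_i,\qquad \|\pi\|=\max_a|\Omega_a| .
\end{equation}
Every irreducible constituent of $\mathcal{P}_\omega$ contains a common eigenvector of the $Y_i$. It is therefore a quotient of $V(\Omega)$ for some ordering of $\Omega$. We shall also use the irreducibility criterion of \cite{Kato,R}: the module $V(\Omega)$ is irreducible if no ratio $\Omega_a/\Omega_b$ equals $q^2$.

\begin{lemma}\label{growth}
Let $0<q<1$ and $\Omega=F_M(\omega)$. Then
\begin{equation}\label{ineq}
\max_a|\Omega_a|\;\geq\;\max_a|\omega_a|^M .
\end{equation}
If all $\omega_a$ and $\Omega_a$ lie on the unit circle, then the $\omega_a$ are distinct.
\end{lemma}

\begin{proof}
Order $\omega$ so that $|\omega_1|$ is maximal, and define elements of $H$ by
\[
R_i=1+\frac{\omega_1-\omega_{i+1}}{q^{-1}\omega_1-q\omega_{i+1}}\,(T_i-q),\qquad
\mathcal{S}=\pi R_{p-1}\cdots R_1 .
\]
Let $\omega^{(i)}=(\omega_2,\dots,\omega_{i+1},\omega_1,\omega_{i+2},\dots,\omega_p)$, with $\omega^{(0)}=\omega$. By (\ref{rep}), $(R_if)(\omega^{(i)})=f(\omega^{(i-1)})$. Hence $(\mathcal{S}f)(\omega)=\omega_1^Mf(\omega)$ for all $f$. So $\omega_1^M$ is an eigenvalue of $\mathcal{S}$ on $\mathcal{P}_\omega$, and therefore on one of the modules $V(\Omega)$. There $R_i$ is a normal operator with eigenvalues $1$ and
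\[
\frac{q^{-1}\omega_{i+1}-q\omega_1}{q^{-1}\omega_1-q\omega_{i+1}} .
\]
The squared moduli of the denominator and the numerator differ by $(q^{-2}-q^2)(|\omega_1|^2-|\omega_{i+1}|^2)\geq0$. Thus $\|R_i\|\leq1$, and (\ref{ineq}) follows from (\ref{norms}).

Now let $\omega$ and $\Omega$ lie on the unit circle. Then $V(\Omega)$ is irreducible for every ordering, and comparison of dimensions gives $\mathcal{P}_\omega\cong V(\Omega)$. So $\mathcal{P}_\omega$ has a scalar product in which the $T_i$ are Hermitian and $\pi$ is unitary. Suppose that $\omega_1=\omega_2$, and put
\[
\omega(\varepsilon)=(\omega_1e^{\varepsilon},\omega_1e^{-\varepsilon},\omega_3,\dots,\omega_p),\qquad\varepsilon>0 .
\]
Then $e_k(\omega(\varepsilon))=e_k(\omega)+O(\varepsilon^2)$. Use a basis of $\mathcal{P}$ over the symmetric polynomials to identify $\mathcal{P}_{\omega(\varepsilon)}$ with $\mathcal{P}_\omega$. The matrices of $T_i$ and $\pi$ on the two modules differ by $O(\varepsilon^2)$. Consequently the element $\mathcal{S}$ built from $\omega(\varepsilon)$ has norm at most $1+O(\varepsilon^2)$ on $\mathcal{P}_{\omega(\varepsilon)}$. But it has an eigenvalue of modulus $e^{M\varepsilon}$. This is a contradiction for small $\varepsilon$.
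\end{proof}

Let $(\omega,\Omega)$ be any solution of (\ref{bae}). Applying (\ref{ineq}) twice gives $\max|\omega_a|\geq\max|\omega_a|^{NM}$, so all $|\omega_a|\leq1$. The equations for $e_p$ give $(\omega_1\cdots\omega_p)^\Delta=1$. Hence all $|\omega_a|=1$, and by duality all $|\Omega_a|=1$. By Lemma~\ref{growth}, the $\omega_a$ are distinct, and so are the $\Omega_a$.

This also proves (\ref{waves}). The module $\mathcal{P}_\omega$ is the space of functions on the $p!$ orderings of $\omega$. In it, $X^{m^+}$ is a sum of delta functions with coefficients $\prod_a\omega_{\sigma_a}^{m_a}$. Each $Y_i$ satisfies $\prod_a(Y_i-\Omega_a)=0$. So the $Y_i$ are simultaneously diagonalizable, and their joint eigenvalues are orderings of $\Omega$. Inserting both decompositions into (\ref{Psi}) gives (\ref{waves}). Part (iv) is proved.

\subsection{The number of solutions}

The solutions of (\ref{bae}) are the fixed points of $F=F_N\circ F_M$. We show that they are simple, meaning that $1$ is not an eigenvalue of the differential of $F$.

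For $q<1$ the $\omega_a$ are distinct, so the $\log\omega_a$ are local coordinates. Suppose that the differential fixes a vector $\gamma\neq0$. After multiplying $\gamma$ by a phase, we may assume that $\eta=\max_a\operatorname{Re}\gamma_a>0$. Apply (\ref{ineq}) twice to the tuple $\{\omega_ae^{\varepsilon\gamma_a}\}$ with $\varepsilon>0$. We get $\varepsilon\eta+O(\varepsilon^2)\geq NM\varepsilon\eta$, which is impossible.

At $q=1$ the map $F$ raises every $\omega_a$ to the power $NM$. A fixed tuple is a union, with multiplicities, of cycles of the map $\zeta\mapsto\zeta^{NM}$. For an entry $\zeta$ of multiplicity $d$, take as local coordinates the sums $\sum\log^r(\omega_a/\zeta)$, $1\leq r\leq d$, over the $\omega_a$ near $\zeta$. The map $F$ permutes these coordinates and multiplies them by $(NM)^r$. So these fixed points are simple too. The map $\zeta\mapsto\zeta^{NM}$ has $(NM)^r-1$ points of period dividing $r$ in $\mathbb{C}^*$. Hence the generating function for the number of fixed $p$-tuples is
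\[
\prod_{\text{cycles }C}\frac1{1-z^{|C|}}=\exp\sum_{r\geq1}\frac{(NM)^r-1}{r}\,z^r=\frac{1-z}{1-NMz}.
\]
Its coefficient of $z^p$ is $\Delta(NM)^{p-1}$.

For all $q\in(0,1]$ the fixed points are thus simple, and they lie in the compact set of tuples on the unit circle. By the implicit function theorem they form a finite covering of $(0,1]$, that is, a set of disjoint branches. This proves part (ii).

The joint eigenvalues of the $\Q^\alpha_k$ depend continuously on $q\in(0,1]$, and they lie on these branches. So they occupy the same branches for all $q$. At $q=1$ they are the tuples with all $\omega_a^\Delta=1$, by Section~\ref{s-comm}. This proves that (a) and (c) are equivalent.

\subsection{Derivation of (\ref{exact})}

We need three properties of the matrices (\ref{lax}):
\begin{equation}\label{three}
\K\X-q^2\X\K=(1-q^2)\,\one\,g\X,\qquad \K\one=q^{1-p}\one,\qquad
\det(z-\Y)=\prod_a(z-\Omega_a),
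\end{equation}
where $\Omega=F_M(\omega)$. The first is read off from (\ref{lax}). The second is (\ref{Y1}) with $f=1$. For the third, Cauchy's determinant shows that the principal minor of $\K$ on a set $I$ is $\prod_{a\in I,\,b\notin I}G_{ba}$. All three extend to coinciding $\omega_a$ by continuity. In particular, $\det\K=1$.

\begin{lemma}\label{pair}
Let $0<q<1$, and let $A,B$ be invertible $p\times p$ matrices. Suppose that $Bv=q^{1-p}v$ for a vector $v\neq0$, and that the image of $BA-q^2AB$ lies in $\mathbb{C}v$. Then the characteristic polynomial of $A$ determines the pair $(A,B)$ up to simultaneous conjugation.
\end{lemma}

\begin{proof}
By induction, $BA^rv$ equals $q^{1-p+2r}A^rv$ plus a combination of $v,\dots,A^{r-1}v$. So the span of all the $A^rv$ is invariant under $A$ and $B$. On the quotient by this span we have $BA=q^2AB$. Taking determinants shows that the quotient is zero. Hence $v,\dots,A^{p-1}v$ is a basis.

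Let $\varphi$ be the covector with $\varphi A^rv=\delta_{r,p-1}$ for $0\leq r<p$. Then $\varphi B=q^{p-1}\varphi$. For $0<r<p$ we have $\varphi A^{r-1}v=0$, and so $\varphi A^rB=q^{-2}\varphi A^{r-1}BA$. Thus $\varphi A^rB=q^{p-1-2r}\varphi A^r$ for $0\leq r<p$. In the basis of covectors $\varphi A^r$, the matrix $B$ is a fixed diagonal matrix, and $A$ is the companion matrix of its characteristic polynomial.
\end{proof}

We first show that (\ref{exact}) implies (\ref{bae}). Let $\omega$ satisfy (\ref{exact}) with $q<1$, and put $\Omega=F_M(\omega)$ and $\K'=\Y^{-N}\X$. The row $g\X$ is non-zero, because $g\one=[p]$. Equations (\ref{exact}) and (\ref{three}) give
\[
g\X\,\K'=q^{1-p}\,g\X,\qquad \Y\K'-q^2\K'\Y=(1-q^2)\,\Y^{-N}\X^M\one\;g\X .
\]
So Lemma~\ref{pair} applies to $A=\Y^{\top}$, $B=\K'^{\top}$ and $v=(g\X)^{\top}$. By (\ref{three}) it also applies to the matrices $\X(\Omega),\K(\Omega)$ built from $\Omega$, with $v=\one$. In both pairs the first matrix has spectrum $\Omega$, so the pairs are conjugate. Therefore $\X^{\top}=BA^N$ has the same characteristic polynomial as $\X(\Omega)^N\K(\Omega)$. By (\ref{three}) with $N$ in place of $M$, this means that $\omega=F_N(\Omega)$.

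At $q=1$, equations (\ref{exact}) read
\[
\sum_a(\omega_a^{NM}-\omega_a)\,\omega_a^m=0,\qquad 0\leq m<p .
\]
By the Vandermonde determinant of the distinct values among the $\omega_a$, they hold exactly when all $\omega_a^\Delta=1$. So they imply (\ref{bae}) at $q=1$ too.

Now fix a branch of solutions of (\ref{bae}). Let $J\subset(0,1]$ be the set of $q$ at which this branch satisfies (\ref{exact}). The set $J$ is closed. It is also open, for the following reason. System (\ref{exact}) consists of $p$ holomorphic equations in $p$ unknowns. Its solutions are isolated, since they solve (\ref{bae}). An isolated solution of such a system has positive local degree, so it persists under a small change of $q$. The perturbed solution again solves (\ref{bae}), and hence it lies on the same branch.

Thus $J$ is either empty or the whole interval, and the value $q=1$ decides which. This proves that (b) and (c) are equivalent, and it completes the proof of the Theorem.

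\section{Conclusion}

For $0<q<1$ and any number of bosons, the spectrum of the two-dimensional Bose gas is given by the $p$ equations (\ref{exact}) and the formula (\ref{eig}). The equations conjectured in \cite{S} are true. They match the characteristic polynomials of two pairs of Lax matrices, one for each line of the lattice. The physical solutions are those for which the pairs themselves match, up to transposition.

The restriction $q<1$ is needed for the reality of the momenta. For $q>1$ the operator identities behind (\ref{bae}) remain valid. However, $\Q_1^\alpha$ is then a non-negative irreducible matrix whose column sums are at least $p$, and for $p\geq2$ the column of $|0^p\rangle$ has a larger sum. Its Perron--Frobenius eigenvalue therefore exceeds $p$, and some $|\omega_a|>1$.

We have not computed the norms of the eigenvectors, and we have not studied the thermodynamic limit. Part (iii) of the Theorem shows which solutions such a study has to keep.

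\end{document}
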